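\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Hist}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The Speed of Broadcasting in Arbitrary Networks: Logarithmic Density Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fountoulakis, Huber and Panagiotou proved that the push protocol keeps its asymptotic running time when the complete graph is thinned at random to average degree $\omega(\ln n)$. We show that this phenomenon does not depend on the network being complete, or even being an expander.

For every $\eps>0$, every $n$-vertex graph has a reweighted random subgraph with $O(n\ln n)$ edges that reproduces the distribution of the push--pull broadcast time, up to a factor $1+\eps$, an additive $\eps\ln n$ rounds, and an error $\eps$ in probability. The same holds for push and for pull on every regular graph, and for the time needed to reach any given vertex or any given number of vertices. On regular edge-transitive graphs no weights are needed: it suffices to keep edges uniformly at random at any expected degree $\omega(\ln n)$.

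We also prove that $\Omega(n\ln n)$ edges are necessary for this guarantee, and that push on irregular graphs may need $\Omega(n^{13/12})$ edges.
\end{abstract}

\maketitle

\section{Introduction}

Randomized broadcasting spreads a message through a network by letting the nodes contact random neighbors. It was proposed for keeping replicated databases consistent~\cite{Demers}, and it is also a basic model of an epidemic. A node must store and maintain every link that it may use, so one would like to know how many links are really needed. In this paper we ask how far an \emph{arbitrary} network can be thinned out without changing the speed of broadcasting, not even by a constant factor.

\subsection*{The Push, Pull and Push--Pull Models}
In each round, every vertex calls a neighbor chosen uniformly and independently. Under \emph{push}, a caller that was informed at the start of the round passes the message to the vertex it calls. Under \emph{pull}, the message travels in the opposite direction, and \emph{push--pull} allows both. On a graph with edge weights, each vertex chooses among its edges in proportion to their weights. Isolated vertices make no calls.

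On the complete graph, push needs $(1+o(1))(\log_2 n+\ln n)$ rounds with high probability~\cite{FG,Pittel}. Feige, Peleg, Raghavan and Upfal~\cite{FPRU} showed that the order of magnitude is the same on $G_{n,p}$ above the connectivity threshold. Fountoulakis, Huber and Panagiotou~\cite{FHP} proved that the leading constant is also the same, provided that $pn/\ln n\to\infty$. Panagiotou, P\'erez-Gim\'enez, Sauerwald and Sun~\cite{PPSS} extended this to almost regular graphs whose nontrivial eigenvalues are negligible compared with the degree. Daknama, Panagiotou and Reisser~\cite{DPR} treated pull and push--pull on such graphs. These proofs compute the running time round by round and rely on strong expansion. For general graphs there are bounds in terms of the conductance~\cite{CGLP}, but they do not determine the running time.

The closest earlier result is due to Oliveira and Prata~\cite{OP}. Let $G$ be $d$-regular, and let $G_p$ keep each edge with probability $p$. They showed that if push finishes within $T$ rounds on $G$ and $T=o(pd)$, then it finishes within $(1+\eps)T$ rounds on $G_p$. The required density grows with $T$, so this gives nothing when the broadcast time exceeds the degree.

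Every graph has a reweighted subgraph with $O(n\ln n)$ edges that approximates its cuts~\cite{BK}, or its Laplacian~\cite{SS}. Sparsifiers have been used to bound broadcast times~\cite{CLP}, and they perform well in simulations of epidemics~\cite{MSM}. However, they need not preserve spreading times. Take a cycle of length about $k^{3/2}$, replace every vertex by $k$ copies, and add one chord $ab$ between opposite sides. The chord carries the message from $a$ to $b$ in $O(k)$ expected rounds, and without it $\Omega(k^{3/2})$ rounds are needed. Yet the effective resistance between $a$ and $b$ is $O(k^{-1/2})$, so deleting the chord changes the Laplacian form by a factor $1-o(1)$ only. The example also shows that uniform sampling cannot work on all graphs.

\subsection*{Our contribution}
Let $G=(V,E)$ be a connected graph on $n\ge2$ vertices with degrees $d(u)$, and fix one of the three protocols. A \emph{task} is a triple $(A,B,m)$ with $\emptyset\ne A\subseteq V$, $B\subseteq V$ and $1\le m\le|B|$. Its time $T(G)$ is the number of rounds until $m$ vertices of $B$ are informed, if initially $A$ is informed. The broadcast time from $s$ corresponds to $(\{s\},V,n)$, and the arrival time at $v$ to $(\{s\},\{v\},1)$.

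A weighted graph $H$ on $V$ is \emph{$\eps$-faithful} for the task if, for all $t\ge0$ and with $t^+=t+\eps(t+\ln m)$,
\[
\prob(T(G)\le t)\le\prob(T(H)\le t^+)+\eps
\quad\text{and}\quad
\prob(T(H)\le t)\le\prob(T(G)\le t^+)+\eps .
\]
Here $H$ is fixed and only the calls are random. The error in time is purely multiplicative for arrival times. The same is true for push from a single vertex, where $T\ge\log_2m$.

Given $q=(q_e)_{e\in E}$, let $G_q$ be the random graph that keeps each edge $e$ independently with probability $q_e$ and gives it weight $1/q_e$. Put $\kappa=1$ for push--pull. For push and pull, let $\kappa$ be the largest ratio $d(u)/d(v)$ over adjacent vertices $u,v$, so that $\kappa=1$ on regular graphs.

\begin{thm}\label{thm:main}
For every $0<\eps<1$ there is a $C=C(\eps)$ with the following property. For every connected graph $G$, each of the three protocols, and every $K\ge1$, there are $q_e\in(0,1]$ with
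\[
\sum_{e\in E}q_e\le C\kappa K\,n\ln n
\]
such that, for any $N$ tasks fixed in advance, $G_q$ is $\eps$-faithful for all of them with probability at least $1-Ne^{-K}-1/n$.
\end{thm}

Thus, when $\kappa$ is bounded, any average degree $\omega(\ln n)$ suffices to preserve the broadcast time to first order with high probability. With $K=3\ln n$, a single subgraph with $O(n\ln^2n)$ edges serves all sources and all targets. We assume nothing about expansion or diameter, and the running time need not be concentrated.

On symmetric networks the edges can be sampled uniformly. The weights then disappear, and the protocol on $G_p$ is the ordinary one.

\begin{thm}\label{thm:uniform}
Let $\alpha(n)\to\infty$. There is a sequence $\eps(n)\to0$ with the following property. Let $G$ be connected and $d$-regular with $d\ge2$, let $p\le 1$, and suppose that
\begin{itemize}
\item[(i)] $G$ is edge-transitive and $pd\ge\alpha(n)\ln n$, or
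\item[(ii)] $G$ is vertex-transitive and $pd\ge\alpha(n)\ln n\ln d$.
\end{itemize}
Then for each protocol and each task, $G_p$ is $\eps(n)$-faithful with probability at least $1-\eps(n)$.
\end{thm}

For $G=K_n$, part~(i) together with~\cite{FG} gives the asymptotics of~\cite{FHP}, although not their explicit error term. Its density condition cannot be weakened to $pd=O(\ln n)$, even for $K_n$~\cite{PPSS}. Part~(ii) covers all Cayley graphs. We do not know whether its factor $\ln d$ is needed for the broadcast time.

Finally, the order $n\ln n$ in Theorem~\ref{thm:main} is optimal, and the factor $\kappa$ cannot be dropped. Call a random weighted graph on $V$, not necessarily a subgraph of $G$, a \emph{substitute} for $G$ if for each single task it is $\frac1{10}$-faithful with probability at least $\frac9{10}$.

\begin{thm}\label{thm:lower}
There is a $c>0$ such that each of the following holds for infinitely many $n$.
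\begin{itemize}
\item[(i)] For each protocol there is a connected regular graph on $n$ vertices whose substitutes all have at least $cn\ln n$ edges in expectation.
\item[(ii)] For push there is a connected graph on $n$ vertices whose substitutes all have at least $cn^{13/12}$ edges in expectation.
\end{itemize}
\end{thm}

\subsection*{Proof Ideas \& Techniques}
We never compute a broadcast time. Instead we assign to each edge $e$ a lifetime $r_e$: once one endpoint is informed, the other is informed within $r_e$ rounds with probability $1-n^{-6}$, whether through $e$ or not. The key fact is that the lifetimes, weighted by the call probabilities, sum to $O(\kappa n\ln n)$ in every graph. To obtain them we use the robust connectivities of Kapralov and Panigrahy~\cite{KP}, together with a potential function that converts these into a tail bound without losing a further logarithm.

We then sample so that an edge, if present, is unlikely to be called during its lifetime. This has two consequences. First, a run of the protocol reveals little about the unused edges. Averaged over the subgraph, it therefore looks like a run on $G$ in which a few calls are lost. Second, a run can be simulated by inspecting each edge with small probability. By Finner's inequality, used as in the read-$k$ bounds of~\cite{GLSS}, a typical subgraph then behaves like the average.

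It remains to show that losing a small fraction of the calls causes only a small delay, on any graph. For push, a bound up to a constant factor is due to Els\"asser and Sauerwald~\cite{ES}. We need a factor close to $1$, and for pull this requires a rearrangement of the calls.

\subsection*{Outline}
Section~\ref{sec:prelim} states the probabilistic tools. Section~\ref{sec:networks} constructs the lifetimes. Theorems~\ref{thm:main} and~\ref{thm:uniform} are proved in Section~\ref{sec:broadcast}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

We use the following standard form of the Chernoff bound.

\begin{thm}[Chernoff Bound]\label{thm:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,b]$, and let $\ex X\le1$. Then $\prob(|X-\ex X|>x)\le2\exp(-x^2/(3b))$ for $0<x\le1$.
\end{thm}

\begin{thm}[Finner's Inequality~\cite{Finner}]\label{thm:finner}
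Let $(\xi_e)_{e\in E}$ be finitely many independent random variables. For $S\subseteq E$ let $f_S>0$ be a bounded function of $(\xi_e)_{e\in S}$, and let $a_S\ge0$. If $\sum_{S\ni e}a_S\le1$ for all $e$, then $\ex\prod_Sf_S^{a_S}\le\prod_S(\ex f_S)^{a_S}$.
\end{thm}

The next statement is a weighted form of the read-$k$ bound in~\cite{GLSS}.

\begin{lem}\label{lem:read}
Let $\xi=(\xi_e)$ be as above and let $U$ be independent of $\xi$. Let $R(U)\subseteq E$ satisfy $\prob(e\in R(U))\le\rho$ for all $e$. If an event $\mathcal A$ is determined by $U$ and $(\xi_e)_{e\in R(U)}$, then for all $\delta>0$
\[
\prob\big(|\prob(\mathcal A\mid\xi)-\prob(\mathcal A)|>\delta\big)\le2e^{-2\delta^2/\rho}.
\]
\end{lem}
\begin{proof}
Write $\prob(\mathcal A\mid\xi)=\sum_Sp_Sg_S$, where $p_S=\prob(R(U)=S)$ and $g_S\in[0,1]$ depends only on $(\xi_e)_{e\in S}$. Apply Theorem~\ref{thm:finner} with $a_S=p_S/\rho$ and $f_S=\exp(\lambda\rho(g_S-\ex g_S))$. Hoeffding's lemma gives $\ex f_S\le e^{\lambda^2\rho^2/8}$. Hence $\ex\exp(\lambda(\prob(\mathcal A\mid\xi)-\prob(\mathcal A)))\le e^{\lambda^2\rho/8}$. Now use Markov's inequality with $\lambda=\pm4\delta/\rho$.
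\end{proof}

An \emph{arc} is an ordered pair of adjacent vertices. A \emph{call matrix} $Q$ assigns nonnegative numbers to the arcs, with $\sum_vQ(u,v)\le1$ for all $u$. In the \emph{$Q$-process}, in every round each vertex $u$ independently calls $v$ with probability $Q(u,v)$, and with the remaining probability it calls nobody. The protocol on $G$ is the $P$-process, where $P(u,v)=1/d(u)$. For a given task, $F_Q(t)$ denotes the probability that the $Q$-process completes it within $t$ rounds.

We divide each round into $n$ \emph{turns}, one for each vertex, in a fixed order. An arc $(u,v)$ is \emph{useful} in the turn of $u$ if a call from $u$ to $v$ would pass the message from a vertex informed before this round to a vertex that has not yet received it. A \emph{spreading process} is any random process in which each vertex, in its turn, calls along at most one useful arc. Its \emph{history} records these calls and nothing else. The process is \emph{$Q$-fast} if, given the history, every useful arc $(u,v)$ is called with probability at least $Q(u,v)$. It is \emph{$Q$-slow} if this probability is always at most $Q(u,v)$.

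\begin{lem}\label{lem:dom}
A $Q$-fast process completes a task within $t$ rounds with probability at least $F_Q(t)$, and a $Q$-slow process with probability at most $F_Q(t)$.
\end{lem}
\begin{proof}
Couple a $Q$-fast process with the $Q$-process turn by turn, so that it copies every call of the $Q$-process along an arc that is useful to it. By induction it has reached every vertex that the $Q$-process has reached. Indeed, if the $Q$-process passes the message from $x$ to $y$, then $x$ was informed before this round in both processes. So in the fast process either $y$ has been reached already or the arc is useful. For a $Q$-slow process, let the $Q$-process copy each of its calls.
\end{proof}

\section{Properties of Arbitrary Networks}\label{sec:networks}

For an edge $e=uv$ put $\bar w_e=P(u,v)+P(v,u)$. Let $w_e=\bar w_e$ for push--pull, and $w_e=\min\{P(u,v),P(v,u)\}$ for push and pull. Then
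\begin{equation}\label{eq:w}
\sum_e\bar w_e=n\qquad\text{and}\qquad\bar w_e\le2\kappa w_e .
\end{equation}
If $e$ joins an informed vertex to one that has not been reached, then the useful arcs on $e$ have total $P$-value at least $w_e$. For disjoint $S,W\subseteq V$, let $w(S,W)$ be the sum of $w_e$ over the edges between $S$ and $W$.

Let $\Gamma_J$ be the random subgraph that contains each edge $e$ independently with probability $1-e^{-Jw_e}$. We call an edge $ab$ \emph{$(J,L)$-short} if $\dist_{\Gamma_J}(a,b)\le L$ with probability at least $1/2$. Set $L_0=2\lceil\log_2n\rceil$.

We shall use that a multigraph with $1\le n'\le n$ vertices and no cycle of length at most $L_0$ has fewer than $2n'$ edges. Otherwise it would have a subgraph of minimum degree at least $3$, in which a ball of radius $L_0/2$ would contain more than $n$ vertices.

The first lemma follows the spanner argument of Kapralov and Panigrahy~\cite{KP}.

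\begin{lem}\label{lem:sum}
There are $J_e>0$ such that every edge $e$ is $(J_e,L_0)$-short and $\sum_ew_eJ_e\le4n$. If $G$ is regular and edge-transitive, then $J_e\le8$ for all $e$.
\end{lem}
\begin{proof}
Give the edges independent exponential variables $Y_e$ with rates $w_e$, so that $\Gamma_t=\{e:Y_e\le t\}$. For $e=ab$ let $\phi_e(t)=\prob(\dist_{\Gamma_t}(a,b)>L_0)$. This function decreases continuously from $1$ to $0$. Let $J_e$ be the least $t$ with $\phi_e(t)=1/2$.

Call $e$ \emph{fresh} if its endpoints are at distance more than $L_0$ in $\{f:Y_f<Y_e\}$. The fresh edges contain no cycle of length at most $L_0$, since the edge of largest value on such a cycle would not be fresh. So there are fewer than $2n$ of them. On the other hand,
\begin{equation}\label{eq:fresh}
\prob(e\text{ is fresh})=\int_0^\infty w_ee^{-w_et}\,\prob\big(\dist_{\Gamma_t-e}(a,b)>L_0\big)\,dt=w_e\int_0^\infty\phi_e(t)\,dt\ge\frac{w_eJ_e}2 .
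\end{equation}
Summing over $e$ gives the first claim. In the second case all $J_e$ are equal and $\sum_ew_e\ge n/2$.
\end{proof}

In a vertex-transitive graph an orbit of edges may contain only $n/2$ edges. We compensate for this by first contracting clusters of about $d$ vertices.

\begin{lem}\label{lem:transitive}
If $G$ is vertex-transitive of degree $d\ge2$, then every edge is $(54,L)$-short for some $L=O(\ln n\ln d)$, with an absolute implied constant.
\end{lem}
\begin{proof}
By monotonicity we may take $w_e=1/d$ for all $e$. If $d<6$, then every edge is $(6,1)$-short, so let $d\ge6$. Put $k=\lceil\log_2d\rceil$ and $\Gamma=\Gamma_{30}$. Call a vertex \emph{rich} if its ball of radius $k$ in $\Gamma$ has more than $d/2$ vertices.

We claim that each vertex is rich with probability at least $11/12$. Run a breadth-first search from it. While at most $d/2$ vertices have been found, the vertex being explored has at least $d/2$ new neighbors in $G$. Split them into three groups of size at least $d/12$. Each group yields a child except with probability $e^{-30/12}<1/12$. So, until it exceeds $d/2$ vertices, the search dominates percolation with parameter $11/12$ on the ternary tree. Let $y_j$ be the probability that the root of this percolation has no complete binary subtree of depth $j$. Then $y_0=0$ and $y_{j+1}\le3(y_j+1/12)^2$, whence $y_j\le1/12$ for all $j$. Since $2^k\ge d$, the claim follows.

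Choose a maximal set of rich vertices with disjoint balls of radius $k$, and call them \emph{centers}. There are at most $2n/d$ centers. Assign each rich vertex to a center within distance $2k$ in $\Gamma$.

Let $O$ be an orbit of edges. It meets every vertex, so $|O|\ge n/2$. Give the edges of $O$ independent exponential variables $Y_e$ with rate $1/d$, and put $L=L_0(4k+1)$. Now call $e\in O$ \emph{fresh} if its endpoints are rich and are at distance more than $L$ in $\Gamma\cup\{f\in O:Y_f<Y_e\}$. The fresh edges define a multigraph on the centers. It has no cycle of length at most $L_0$, including loops and double edges: such a cycle would give a path of length at most $L$ between the endpoints of its edge of largest value. So there are at most $4n/d$ fresh edges.

Let $y$ be the probability that the endpoints of $e$ are rich and are at distance more than $L$ in $\Gamma\cup\{f\in O:Y_f\le24\}$. It is the same for all $e\in O$. As in~\eqref{eq:fresh}, each $e\in O$ is fresh with probability at least $24y/d$. Thus $(n/2)\cdot24y/d\le4n/d$, that is, $y\le1/3$. The last graph is stochastically contained in $\Gamma_{54}$, and $1/3+2/12=1/2$.
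\end{proof}

The next lemma turns the probability $1/2$ in the definition of a short edge into $1-n^{-6}$. It is essential that $L$ and $\ln n$ are added in~\eqref{eq:r}, and not multiplied.

\begin{lem}\label{lem:tail}
Let $e=ab$ be $(J,L)$-short, and define its \emph{lifetime} by
\begin{equation}\label{eq:r}
r_e=\lceil64(J+1)(L+1+6\ln n)\rceil .
\end{equation}
In any $(P/2)$-fast process, the probability that $a$ becomes informed and $b$ is still uninformed $r_e$ rounds later is at most $n^{-6}$.
\end{lem}
\begin{proof}
Let $\Gamma=\Gamma_J$ be independent of the process. For $S\subseteq V$ define
\[
\Delta(S)=\min\{\dist_\Gamma(S,b),L+1\}\qquad\text{and}\qquad h(S)=\ex\Delta(S)\in[0,L+1].
\]
Condition on the history up to the start of a round in which the informed set $S$ contains $a$ but not $b$. Let $S'$ be the informed set at the end of this round.

Let $W_i$ be the ball of radius $i$ around $b$ in $\Gamma-S$. Let $i_0$ be the least $i$ such that $\Gamma$ has an edge between $S$ and $W_i$, so that $\dist_\Gamma(S,b)=i_0+1$. Call $\Gamma$ \emph{good} if $\dist_\Gamma(S,b)\le L$ and $w(S,W_{i_0})\ge1/(4J)$. The first condition has probability at least $1/2$. For the second, condition on $\Gamma-S$, and let $W^*$ be the largest of the sets $W_i$ with $w(S,W_i)<1/(4J)$, or the empty set if there is none. If the first condition holds and the second fails, then $\Gamma$ has an edge between $S$ and $W^*$. This has probability at most $Jw(S,W^*)\le1/4$. So $\Gamma$ is good with probability at least $1/4$.

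Fix a good $\Gamma$. As long as no vertex of $W_{i_0}$ has been reached, the arcs that would pass the message from $S$ to $W_{i_0}$ remain useful. Hence $S'$ meets $W_{i_0}$ with probability at least
\[
1-e^{-w(S,W_{i_0})/2}\ge1-e^{-1/(8J)}\ge\frac1{8J+1},
\]
and in that case $\Delta(S')\le\Delta(S)-1$.

Let $\psi=\prob(\Delta(S')<\Delta(S)\mid S')$. Then $\psi\in[0,1]$, $h(S)-h(S')\ge\psi$, and $\ex\psi\ge1/(32J+4)$. Since $e^{-\psi}\le1-\psi/2$, we obtain
\[
\ex\,e^{h(S')}\le e^{h(S)}\Big(1-\frac1{64J+8}\Big).
\]
Apply this in the $r_e$ rounds after $a$ is informed. As $1\le e^h\le e^{L+1}$, the probability that $b$ remains uninformed is at most $\exp(L+1-r_e/(64J+8))\le n^{-6}$.
\end{proof}

\section{Broadcasting on Random Subgraphs}\label{sec:broadcast}

Both upper bounds will follow from the next statement.

\begin{thm}\label{thm:sample}
For every $0<\eps<1$ there is a $C_0=C_0(\eps)$ with the following property. Suppose that every edge $e$ is $(J_e,L)$-short, and let $r_e$ be given by~\eqref{eq:r} with $J=J_e$. Let $K\ge1$ and
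\[
q_e\ge\min\{1,C_0K\bar w_er_e\}\qquad\text{for all }e .
\]
Then, for any $N$ fixed tasks, $G_q$ is $\eps$-faithful for all of them with probability at least $1-Ne^{-K}-1/n$.
\end{thm}

We first show that every network tolerates a small rate of lost calls. After that we introduce an auxiliary process and compare it with the protocols on $G$ and on $G_q$.

\begin{lem}\label{lem:robust}
Let $0<\delta\le1/2$, and let $\gamma>0$ satisfy $(2\gamma)^\delta\le\delta/2$. For every call matrix $Q$, every task $(A,B,m)$ and all $t\ge0$,
\[
F_Q(t)\le F_{(1-\gamma)Q}\big(t+\delta(t+\ln m)\big)+\delta .
\]
\end{lem}
\begin{proof}
We treat push--pull. For push, omit everything that concerns the tables below, and for pull everything that concerns the stacks.

Give each vertex $u$ a \emph{stack} $x_u(1),x_u(2),\dots$ and a \emph{table} $y_u(1),y_u(2),\dots$ of independent calls with law $Q(u,\cdot)$. Let $\tau(u)$ be the round in which $u$ is informed in the $Q$-process. We let $u$ make the call $y_u(t)$ in round $t\le\tau(u)$, and the call $x_u(j)$ in round $\tau(u)+j$. Then $\tau=0$ on $A$, and
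\begin{equation}\label{eq:rules}
x_u(j)=v\ \Longrightarrow\ \tau(v)\le\tau(u)+j,\qquad\quad
y_v(t)=u,\ t>\tau(u)\ \Longrightarrow\ \tau(v)\le t .
\end{equation}

We explore these calls in steps $s=1,2,\dots$. In each step, each vertex is independently \emph{asleep} with probability $\gamma$. Let $\hat\tau(v)$ be the best upper bound on $\tau(v)$ that~\eqref{eq:rules} gives from the calls found so far. Let $\hat S_s$ be the set of vertices whose bound is finite after step $s$, with $\hat S_0=A$. In step $s$ the following happen simultaneously.
\begin{itemize}
\item Every awake $u\in\hat S_{s-1}$ reveals the next entry of its stack.
\item Every awake $v$ asks, for each $u\in\hat S_{s-1}$, whether $y_v(t)=u$. Here $t$ is the least integer greater than $\hat\tau(u)$ for which this question has not been asked.
\end{itemize}
A vertex outside $\hat S_{s-1}$ enters $\hat S_s$ exactly when it appears as a stack entry or receives a positive answer.

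\medskip\noindent\emph{The exploration is not much slower than the $Q$-process.}
Condition on all stacks and tables, and suppose that the time $T$ of the task satisfies $1\le T<\infty$. Fix $m$ vertices of $B$ with $\tau\le T$, and let $v$ be one of them. Let $v_0\in A,v_1,\dots,v_k=v$ be a chain along which $v$ was informed.

Once $\hat\tau(v_i)=\tau(v_i)$, the call that informed $v_{i+1}$ is found at the latest when its caller has been awake for $\tau(v_{i+1})-\tau(v_i)$ further steps. At that point $\hat\tau(v_{i+1})=\tau(v_{i+1})$. So $v$ is found by step $\tau(v)+X$, where $X$ is a sum of $\tau(v)$ independent variables that equal $j\ge0$ with probability $(1-\gamma)\gamma^j$. We have $\ex(2\gamma)^{-X}\le2^T$, and therefore
\[
\prob\big(X>\delta(T+\ln m)\big)\le2^T(\delta/2)^{T+\ln m}\le\delta/m .
\]
With probability at least $1-\delta$, all $m$ vertices are thus found by step $T+\delta(T+\ln m)$.

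\medskip\noindent\emph{The exploration is no faster than the $(1-\gamma)Q$-process.}
Let $v\notin\hat S_{s-1}$. Let $D_t$ be the set of all $u$ for which $v$ has asked whether $y_v(t)=u$ in steps $1,\dots,s$. Put $\Pi_v(s)=\prod_t(1-Q(v,D_t))$, where $Q(v,D)=\sum_{u\in D}Q(v,u)$. Given the past and the sleeping pattern, $v$ receives no positive answer in step $s$ with probability $\Pi_v(s)/\Pi_v(s-1)$, independently for different $v$. We may therefore generate the exploration using independent uniform variables $U_v\in(0,1)$, independent of the stacks and the sleeping pattern, so that $v\notin\hat S_{s-1}$ receives a positive answer in step $s$ if and only if $\Pi_v(s)<U_v$.

The same variables generate a $(1-\gamma)Q$-process with informed sets $S_s$, as follows. In round $s$, an informed vertex that is awake calls the next entry of its stack. An uninformed vertex $v$ pulls the message if and only if $\prod_i(1-Q(v,S_{i-1}))<U_v$. Here and below, $i$ ranges over the steps up to $s$ in which $v$ is awake.

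Every vertex lies in as many of the sets $D_t$ as of the nested sets $\hat S_{i-1}$. Repeatedly replace two incomparable sets $D,D'$ of the first family by $D\cup D'$ and $D\cap D'$. This terminates, and it produces the second family, apart from empty sets. Moreover,
\[
\big(1-Q(v,D\cup D')\big)\big(1-Q(v,D\cap D')\big)\le\big(1-Q(v,D)\big)\big(1-Q(v,D')\big).
\]
Hence $\prod_i(1-Q(v,\hat S_{i-1}))\le\Pi_v(s)$.

Suppose that $\hat S_j\subseteq S_j$ for all $j<s$. By the last inequality, every new vertex that receives a positive answer in step $s$ lies in $S_s$. So does every revealed stack entry, since the process has used at least as many entries of each stack as the exploration. By induction $\hat S_s\subseteq S_s$ for all $s$, which together with the first part proves the lemma.
\end{proof}

We now fix the parameters for Theorem~\ref{thm:sample}. Let $\delta=\eps/5$, and choose $0<\beta\le1/10$ with $(10\beta)^\delta\le\delta/2$. Put
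\[
M=\frac9{\beta^2},\qquad\rho=\min\Big\{\frac\beta2,\ \frac{2\delta^2}{K+\ln(6/\delta)}\Big\}.
\]
Choose $C_0$ so that $C_0K\ge M/\rho$ for all $K\ge1$. We may assume that $n$ is large in terms of $\eps$: for bounded $n$, a larger $C_0$ forces $q_e=1$ for all $e$.

Let $\xi_e$ be the indicator that $e$ is kept, and put $\pi(u,v)=P(u,v)/q_{uv}$. Our hypothesis gives
\begin{equation}\label{eq:rare}
Mr_e\big(\pi(u,v)+\pi(v,u)\big)\le\rho\qquad\text{whenever }e=uv\text{ and }q_e<1 .
\end{equation}
The call matrix of $G_q$ is
\[
P_\xi(u,v)=\frac{\xi_{uv}\pi(u,v)}{Z_u},\qquad\text{where}\quad Z_u=\sum_v\xi_{uv}\pi(u,v).
\]
We have $\ex Z_u=1$. By~\eqref{eq:r} and~\eqref{eq:rare}, the nonconstant terms of $Z_u$ are at most $\beta^2/(900\ln n)$. Let $\Z$ be the event that $|Z_u-1|\le\beta/2$ for all $u$. Theorem~\ref{thm:chernoff} gives
\begin{equation}\label{eq:Z}
\prob(\Z^c)\le n^{-5}.
\end{equation}

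The auxiliary process, which we call the \emph{token process}, is defined for every $\xi$. Suppose that exactly one endpoint of $e$ is informed at the start of a round. The \emph{age} of $e$ is then the number of rounds since that endpoint was informed, including the current one. A useful arc is \emph{live} if its edge $e$ has age at most $r_e$. The process \emph{fails} when some edge $e$ reaches age $r_e+1$. Until then, all useful arcs are live.

For each arc $(u,v)$ and each age $1\le j\le r_{uv}$, draw an independent Poisson variable with mean $M\pi(u,v)$. In its turn, $u$ places \emph{tokens} on every live arc $(u,v)$ with $\xi_{uv}=1$. Their number is the variable for this arc and its current age. If $u$ has placed $X$ tokens in total, it selects at most one of them, each with probability $(1-\beta)/\max\{X,M\}$, and calls along the arc of that token.

No Poisson variable is used twice. Let $z$ be the sum of $\xi_{uv}\pi(u,v)$ over the live arcs at $u$. Recall that $\ex[Xf(X)]=\lambda\,\ex f(X+1)$ for $X\sim\mathrm{Po}(\lambda)$. Hence, given $\xi$ and the history, a live arc $(u,v)$ is called with probability
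\begin{equation}\label{eq:p}
(1-\beta)\,\xi_{uv}\,\pi(u,v)\,\theta(z),\qquad\text{where}\quad\theta(z)=\ex\frac M{\max\{\mathrm{Po}(Mz)+1,M\}}\le1 .
\end{equation}
If $z\le1+\beta$, then $\ex\max\{\mathrm{Po}(Mz)+1,M\}\le M+\beta M+1+\sqrt{2M}\le(1+2\beta)M$. By Jensen's inequality,
\begin{equation}\label{eq:theta}
\theta(z)\ge1-2\beta\qquad\text{for }z\le1+\beta .
\end{equation}

Fix a task. Let $\tilde F_\xi(t)$ be the probability, given $\xi$, that the token process completes it within $t$ rounds, and let $\tilde F(t)=\ex\tilde F_\xi(t)$. The following three lemmas compare $\tilde F$ with $F_P$, then $\tilde F_\xi$ with $F_{P_\xi}$, and finally $\tilde F_\xi$ with $\tilde F$.

\begin{lem}\label{lem:annealed}
Averaged over $\xi$, the token process fails with probability at most $2n^{-4}$. Moreover, for all $t$,
\[
F_{(1-5\beta)P}(t)-\delta\le\tilde F(t)\le F_P(t)+\delta .
\]
\end{lem}
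\begin{proof}
Let $\Hist$ be the history before a turn of $u$. Recall that it reveals neither $\xi$ nor the tokens. Let $(u,v)$ be a live arc and $e=uv$. We claim that
\begin{equation}\label{eq:posterior}
e^{-\rho}q_e\le\prob\big(\xi_e=1\mid\Hist,(\xi_f)_{f\ne e}\big)\le q_e .
\end{equation}
This is clear if $q_e=1$. Otherwise, fix $(\xi_f)_{f\ne e}$, and let $\ell_0$ and $\ell_1$ be the probabilities of the observed history for $\xi_e=0$ and $\xi_e=1$. Each is a product of one factor per turn. The factors differ only in turns in which an arc $(x,y)$ on $e$ was live.

No call has used $e$, because $(u,v)$ is still useful. So the outcome of such a turn was either a call along another arc or no call. Additional tokens on $(x,y)$ can only make these outcomes less likely. Also, with probability $e^{-M\pi(x,y)}$ there are no additional tokens, independently of the other arcs. Each arc on $e$ is live in at most $r_e$ turns, so~\eqref{eq:rare} gives $e^{-\rho}\ell_0\le\ell_1\le\ell_0$. Bayes' formula now yields~\eqref{eq:posterior}.

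By~\eqref{eq:p} and~\eqref{eq:posterior}, the probability given $\Hist$ that $(u,v)$ is called is at most $q_e\pi(u,v)=P(u,v)$. For a lower bound, let $z'$ be the value of $z$ when $\xi_e$ is set to $1$. It does not depend on $\xi_e$. On $\Z$ we have $z'\le1+\beta/2+\rho\le1+\beta$. So by~\eqref{eq:theta} the probability is at least
\[
(1-\beta)e^{-\rho}P(u,v)\,\ex\big(\theta(z')\mid\Hist\big)\ge(1-4\beta)\,\prob(\Z\mid\Hist)\,P(u,v).
\]

Let $\sigma$ be the first turn at which the process has failed or $\prob(\Z^c\mid\Hist)>\beta$. From $\sigma$ on, replace the token process by the $P$-process. The modified process is $P$-slow and $(1-5\beta)P$-fast, and in particular $(P/2)$-fast. By Lemma~\ref{lem:tail}, applied to every arc, $\sigma$ is caused by failure with probability at most $n^2\cdot n^{-6}$. Furthermore, $\prob(\Z^c\mid\Hist)$ is a nonnegative martingale along the turns. By~\eqref{eq:Z} and Doob's inequality, it ever exceeds $\beta$ with probability at most $n^{-5}/\beta\le n^{-4}$.

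Thus $\prob(\sigma<\infty)\le2n^{-4}\le\delta$. This proves the first claim, and the second follows from Lemma~\ref{lem:dom}.
\end{proof}

\begin{lem}\label{lem:quenched}
Fix a task. With probability at least $1-n^{-5}$ we have $\xi\in\Z$, and with probability at least $1-2n^{-4}/\delta$ the token process, given $\xi$, fails with probability at most $\delta$. If both hold, then for all $t$,
\[
F_{(1-5\beta)P_\xi}(t)-\delta\le\tilde F_\xi(t)\le F_{P_\xi}(t)+\delta .
\]
\end{lem}
\begin{proof}
The probability bounds follow from~\eqref{eq:Z}, Lemma~\ref{lem:annealed} and Markov's inequality. For $\xi\in\Z$ we always have $z\le Z_u\le1+\beta/2$. By~\eqref{eq:theta}, the probability~\eqref{eq:p} lies between $(1-5\beta)P_\xi(u,v)$ and $P_\xi(u,v)$. Replace the token process by the $P_\xi$-process once it fails, and apply Lemma~\ref{lem:dom}.
\end{proof}

\begin{lem}\label{lem:conc}
For each task, with probability at least $1-e^{-K}$ we have $|\tilde F_\xi(t)-\tilde F(t)|\le2\delta$ for all $t$.
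\end{lem}
\begin{proof}
Let $U$ consist of all the Poisson variables and of the randomness used to select tokens. Let $R(U)$ be the set of edges $e$ with $q_e<1$ for which some Poisson variable is nonzero. By~\eqref{eq:rare}, $\prob(e\in R(U))\le\rho$. An edge outside $R(U)$ is either kept with certainty or never receives a token. So the time $\tilde T$ of the task in the token process is determined by $U$ and $(\xi_e)_{e\in R(U)}$, and Lemma~\ref{lem:read} applies to every event defined by $\tilde T$.

For each integer $i\ge1$, let $t_i$ be the least integer with $\tilde F(t_i)\ge i\delta$, if it exists. Consider the events $\{\tilde T\le t_i\}$, $\{\tilde T<t_i\}$ and $\{\tilde T<\infty\}$. There are at most $3/\delta$ of them. Except with probability $(6/\delta)e^{-2\delta^2/\rho}\le e^{-K}$, each has conditional probability within $\delta$ of its probability. The claim for all $t$ follows by monotonicity.
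\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Whether the token process fails depends on the task only through the initial set $A$. We first show that the exceptional event in Lemma~\ref{lem:quenched} is covered by the stated bound, however many initial sets occur.

The event that the token process started from $A$ fails is determined by $U$ and $(\xi_e)_{e\in R(U)}$, as in the last proof. Its probability is at most $2n^{-4}\le\delta/2$. By Lemma~\ref{lem:read}, its probability given $\xi$ exceeds $\delta$ with probability at most $2e^{-\delta^2/(2\rho)}$. Now replace $\rho$ by $\rho/8$, enlarging $C_0$ accordingly; all the preceding arguments remain valid. Then this probability, and the exceptional probability in Lemma~\ref{lem:conc}, are both at most $e^{-K}/2$. So with probability at least $1-Ne^{-K}-n^{-5}$, the conclusions of Lemmas~\ref{lem:quenched} and~\ref{lem:conc} hold for all $N$ tasks.

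Fix such a $\xi$ and one of the tasks, and put $t'=t+\delta(t+\ln m)$. Apply Lemma~\ref{lem:robust} with $\gamma=5\beta$, and then Lemmas~\ref{lem:annealed}, \ref{lem:conc} and~\ref{lem:quenched}. This gives
\[
F_P(t)\le F_{(1-5\beta)P}(t')+\delta\le\tilde F(t')+2\delta\le\tilde F_\xi(t')+4\delta\le F_{P_\xi}(t')+5\delta .
\]
Using the last three lemmas in the opposite order,
\[
F_{P_\xi}(t)\le F_{(1-5\beta)P_\xi}(t')+\delta\le\tilde F_\xi(t')+2\delta\le\tilde F(t')+4\delta\le F_P(t')+5\delta .
\]
Since $5\delta=\eps$, the graph $G_q$ is $\eps$-faithful for the task.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $J_e$ from Lemma~\ref{lem:sum} and $L=L_0$, so that $r_e=O((J_e+1)\ln n)$. By~\eqref{eq:w},
\[
\sum_e\bar w_er_e=O(\ln n)\Big(2\kappa\sum_ew_eJ_e+\sum_e\bar w_e\Big)=O(\kappa n\ln n).
\]
Apply Theorem~\ref{thm:sample} with $q_e=\min\{1,C_0K\bar w_er_e\}$.
\end{proof}

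\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Here $\bar w_e=2/d$. In case~(i), Lemma~\ref{lem:sum} gives $r_e=O(\ln n)$. In case~(ii), Lemma~\ref{lem:transitive} gives $r_e=O(\ln n\ln d)$. The implied constants are absolute. Fix $\eps$ and let $K=1+\ln(2/\eps)$. For $n$ large in terms of $\eps$ and $\alpha$, the choice $q_e=p$ satisfies the hypothesis of Theorem~\ref{thm:sample}, and $e^{-K}+1/n\le\eps$. Now let $\eps$ tend to $0$ sufficiently slowly.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The idea is that the arrival times in a substitute reveal much about the edges of $G$. A sparse substitute would therefore give an impossibly short description of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k$ be a large even integer and $m=\lceil\sqrt k\,\rceil$. Put $d=\lfloor(\ln k)/20\rfloor$ for~(i), and $d=\lfloor k^{1/12}\rfloor$ for~(ii). Let $\mathcal G$ be the set of $d$-regular bipartite graphs on classes $V_1,V_2$ of size $k$ that contain a fixed Hamilton cycle.

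A $j$-regular bipartite graph has at least $j!$ perfect matchings~\cite{Hall}. So we can add $d-2$ perfect matchings to the cycle, one after another, with at least $(k-d)!$ choices for each. Every graph arises at most $d^{kd}$ times. Hence
\begin{equation}\label{eq:count}
\ln|\mathcal G|\ge(1-o(1))kd\ln k-kd\ln d .
\end{equation}

To each $D\in\mathcal G$ we associate a connected graph $G$. For~(i), let $G=D$. For~(ii), add a clique $V_3$ on $k$ new vertices, and join every vertex of $V_2$ to $d^4$ vertices of $V_3$. In both cases $G$ has the following properties for every $a\in V_1$, when only $a$ is informed initially.
\begin{itemize}
\item[(a)] Each neighbor of $a$ is informed within $d$ rounds with probability at least $1-1/e$.
\item[(b)] After $4d$ rounds, the expected number of informed vertices in $V_2$ is $o(m)$.
\end{itemize}
Property~(a) follows by considering the edge itself. In case~(i), the expected number of informed vertices at most triples in each round, and $3^{4d}\le k^{1/4}$. This gives~(b).

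In case~(ii), let $t=4d$, and let $x_i$ be the expected number of informed vertices in $V_i$ after $t$ rounds. A vertex of $V_2$ calls into $V_1$ with probability at most $d^{-3}$. The whole of $V_3$ makes at most $2d^4$ calls into $V_2$ per round in expectation. Thus $x_1\le1+td^{-3}x_2$ and $x_2\le t(x_1+2d^4)$. Since $t^2d^{-3}\le1/2$, we get $x_2=O(d^5)=o(m)$.

Suppose now that each of these graphs $G$ has a substitute $H$ with at most $s/4$ edges in expectation, where $s$ is an integer. Call an edge $ab$ of $D$, with $a\in V_1$, \emph{preserved} if $H$ is $\frac1{10}$-faithful for both $(\{a\},\{b\},1)$ and $(\{a\},V_2,m)$. Each edge is preserved with probability at least $4/5$. By Markov's inequality, some outcome of $H$ has at most $s$ edges and preserves at least $kd/2$ edges of $D$. Fix such an outcome.

Let $\mathcal E(a,b)$ be the event that, after $2d$ rounds on $H$ starting from $a$, the vertex $b$ is informed and fewer than $m$ vertices of $V_2$ are informed. Note that $2d+\frac1{10}(2d+\ln m)\le4d$. So for a preserved edge $ab$, properties~(a) and~(b) give
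\[
\prob(\mathcal E(a,b))\ge1-\frac1e-\frac2{10}-o(1)>\frac13 .
\]

Round the entries of the call matrix of $H$ down to multiples of $n^{-4}$. At most $n^2$ calls are made in $2d$ rounds, so this changes the above probability by at most $1/n$. Call $(a,b)\in V_1\times V_2$ a \emph{candidate} if $\prob(\mathcal E(a,b))\ge1/4$ under the rounded matrix. Every preserved edge is a candidate. Since $\sum_b\prob(\mathcal E(a,b))\le m$ for each $a$, there are at most $4mk$ candidates.

The rounded matrix has at most $2s$ nonzero entries, so there are at most $n^{14s}$ possibilities for it. The graph $D$ is determined by this matrix, a set of $kd/2$ candidates, and $kd/2$ further pairs. Therefore
\[
|\mathcal G|\le n^{14s}\binom{4mk}{kd/2}\binom{k^2}{kd/2}\le n^{14s}\Big(\frac{8em}d\Big)^{kd/2}\Big(\frac{2ek}d\Big)^{kd/2}.
\]
Taking logarithms,
\[
\ln|\mathcal G|\le14s\ln n+\Big(\frac34+o(1)\Big)kd\ln k-kd\ln d .
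\]
Comparison with~\eqref{eq:count} yields $s\ge(1/56-o(1))kd$. So for some $D\in\mathcal G$, every substitute for $G$ has $\Omega(kd)$ edges in expectation. As $n=2k$ in~(i) and $n=3k$ in~(ii), both parts follow.
\end{proof}

\end{document}
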